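\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\ball}{\mathbb B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Property (V) does not pass to spaces of vector-valued continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a negative answer to Pe\l czy\'nski's question from 1962 whether $C(K;X)$ has property (V) whenever the Banach space $X$ does. The counterexample is a space of bounded vector-valued random variables whose topological dual splits, as in the Yosida--Hewitt theorem, into a separable predual and a space of singular functionals. It has property (V) and the Grothendieck property, yet $C(K;X)$ contains a complemented infinite-dimensional Schur space for every nonscattered compact $K$. The projection is obtained by averaging purely finitely additive measures, and it works in Lebesgue--Bochner spaces as well. The same example answers the corresponding questions for the Dieudonn\'e property and the reciprocal Dunford--Pettis property.
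\end{abstract}

\noindent\textbf{Keywords.} Property (V), vector-valued function spaces, finitely additive measures, weakly compact operators
\newline
\newline
\noindent\textbf{AMS subject classification codes.} 46E40, 46B20, 46B26, 28A25

\section{Introduction}

A Banach space has \emph{property (V)} if every unconditionally converging operator on it is weakly compact. Pe\l czy\'nski~\cite{pel62} introduced the property, proved it for $C(K)$ with $K$ compact Hausdorff, and asked whether the space $C(K;X)$ of continuous $X$-valued functions has it whenever $X$ does. The answer is positive if $K$ is scattered (Cembranos~\cite{cem83}) or if $X$ has property (u) and contains no copy of $\ell^1$ (Cembranos, Kalton, Saab and Saab~\cite{ckss85}). Randrianantoanina~\cite{ran96} gave a positive answer for every separable $X$, together with the analogous result for the Lebesgue--Bochner spaces $L^q(\mu;X)$, $1<q<\infty$. Many spaces with property (V) are nonseparable; see e.g.\ \cite{gk21} and the recent \cite{llwz26}. To our knowledge, the general question has remained open. So have its analogues for the Dieudonn\'e and reciprocal Dunford--Pettis properties of Grothendieck~\cite{gro53}; see \cite{cem83,kss86} for partial results. For the Dunford--Pettis property, a counterexample was found by Talagrand~\cite{tal83}.

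This paper answers all three questions in the negative. We construct a Banach space $\U$ with property (V) such that $C([0,1];\U)$ has a complemented infinite-dimensional subspace with the Schur property. This rules out even the weakest of the three properties. The same holds for $C(K;\U)$ when $K$ is not scattered and for $L^q(\mu;\U)$ when $\mu$ is not purely atomic, and these conditions on $K$ and $\mu$ are sharp. The space $\U$ is a Grothendieck space and the dual of a separable space. No additional set-theoretic axioms are used.

The dual of $\U$ resembles the dual spaces described by Pennanen and Perkki\"o~\cite{pp20}. Extending the theorem of Yosida and Hewitt~\cite{yh52}, they split the dual of a solid space of random variables into a K\"othe dual and singular components. The singular components are carried by events of arbitrarily small probability, and order continuous seminorms contribute nothing to them. We work with bounded random variables with values in the Schur space $Z$ of Bourgain and Delbaen~\cite{bd80}. An additional order continuous seminorm removes every failure of weak compactness except those on small events. There the space behaves like scalar $L^\infty$, which gives property (V). On the other hand, purely finitely additive measures concentrated near the points of $[0,1]$ average to the Lebesgue measure. A $\U$-valued function can follow the point, and this recovers all of $Z$.

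Some ingredients come from elsewhere. Our seminorm is of the type used in approximation spaces \cite{pie81}. Yosida--Hewitt decompositions for vector-valued $L^\infty$ go back at least to Levin~\cite{lev74}. The use of convex combinations follows \"Ulger~\cite{ulg91} and Diestel, Ruess and Schachermayer~\cite{drs93}, and Lemma~\ref{lem:split} below is in the spirit of the Koml\'os-type theorem of Delbaen and Owari~\cite{do19} for Orlicz spaces. Integration of a family of operators indexed by the points of $K$ also underlies the example in \cite{tal83}.

Section~\ref{sec:pre} collects the facts we need on $L^\infty$ and weak compactness. Section~\ref{sec:int} studies integrals of vector-valued functions with respect to finitely additive measures. Section~\ref{sec:space} defines $\U$, describes its dual and proves property (V). Section~\ref{sec:ex} contains the main result. Section~\ref{sec:nec} examines which of the assumptions are needed.

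\section{Weakly compact operators on $L^\infty$}\label{sec:pre}

All Banach spaces are real and all operators are bounded and linear. An operator $T$ on $X$ is \emph{unconditionally converging} if $\sum Tx^\nu$ converges unconditionally whenever $\sum|\langle x^\nu,x^*\rangle|<\infty$ for all $x^*\in X^*$. The space $X$ has the \emph{Dieudonn\'e property} if every operator on $X$ that maps weakly Cauchy sequences to weakly convergent ones is weakly compact. It has the \emph{reciprocal Dunford--Pettis property} if every operator on $X$ that maps weakly null sequences to norm null ones is weakly compact. It is a \emph{Grothendieck space} if every operator from $X$ to $c_0$ is weakly compact, and a \emph{Schur space} if its weakly null sequences are norm null.

\begin{remark}\label{rem:three}
Property (V) implies the Dieudonn\'e property, which implies the reciprocal Dunford--Pettis property. A space with a complemented infinite-dimensional Schur subspace has none of the three.
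\end{remark}

\begin{proof}
An operator that maps weakly null sequences to norm null ones maps weakly Cauchy sequences to norm convergent ones. An operator that maps weakly Cauchy sequences to weakly convergent ones is unconditionally converging, by the Orlicz--Pettis theorem. This gives the implications. A projection onto a Schur space maps weakly null sequences to norm null ones. If it is weakly compact, the unit ball of its range is norm compact, so the range is finite-dimensional.
\end{proof}

Throughout, $\Omega=[0,1]$, $\F$ is the Borel $\sigma$-algebra, $P$ is the Lebesgue measure and $E$ is the expectation. Let $\M^1_+$ be the set of finite nonnegative finitely additive measures on $\F$ that vanish on $P$-null sets. We use the Yosida--Hewitt theorem in the following form; see \cite[Theorems~1.22--1.24]{yh52} or \cite[Section~2]{pp20}.

\begin{theorem}[Yosida--Hewitt]\label{thm:yh}
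Given $m\in\M^1_+$, there exist a nonnegative $\eta\in L^1$ and a decreasing sequence $(A^\nu)_{\nu=1}^\infty\subset\F$ with $P(A^\nu)\searrow0$ such that $m(A)=E[\eta1_A]$ for every $A\in\F$ that is disjoint from some $A^\nu$.
\end{theorem}

If $\eta=0$, the measure is \emph{purely finitely additive}. The next result is due to Rosenthal~\cite{ros70}. It refines earlier theorems in \cite{gro53,pel62}.

\begin{theorem}[Rosenthal]\label{thm:ros}
Let $\mu$ be a $\sigma$-finite measure. An operator on $L^\infty(\mu)$ that is not weakly compact is an isomorphism on some subspace isomorphic to $\ell^\infty$.
\end{theorem}

An operator that is an isomorphism on a copy of $\ell^\infty$ is not unconditionally converging, and its range is nonseparable. Any space satisfying the conclusion of Theorem~\ref{thm:ros} is thus a Grothendieck space with property (V).

We say that $(\bar x^\nu)$ are \emph{forward convex combinations} of $(x^\nu)$ if $\bar x^\nu\in\operatorname{co}\{x^{\nu'}\mid\nu'\ge\nu\}$ for every $\nu$. Subsequences and forward convex combinations of $(\bar x^\nu)$ are again forward convex combinations of $(x^\nu)$. The following criterion is from \cite{ulg91,drs93}. We include the short proof.

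\begin{lemma}\label{lem:wc}
A bounded set $C$ in a Banach space is relatively weakly compact if every sequence in $C$ has weakly convergent forward convex combinations.
\end{lemma}

\begin{proof}
Let $(x^\nu)\subset C$ and let $(x_j^*)$ be a bounded sequence in the dual such that both iterated limits of $\langle x^\nu,x_j^*\rangle$ exist. By Grothendieck's double limit criterion, it suffices to show that the two limits agree. Let $x$ be a weak limit of forward convex combinations of $(x^\nu)$ and let $x^*$ be a weak$^*$ cluster point of $(x_j^*)$. Forward convex combinations preserve limits of scalar sequences, so
\[
\lim_j\lim_\nu\langle x^\nu,x_j^*\rangle=\lim_j\langle x,x_j^*\rangle=\langle x,x^*\rangle=\lim_\nu\langle x^\nu,x^*\rangle=\lim_\nu\lim_j\langle x^\nu,x_j^*\rangle.\qedhere
\]
\end{proof}

\section{Integrals of vector-valued functions}\label{sec:int}

Let $Z$ be a separable Banach space with norm $|\cdot|$, regarded as a subspace of $Z^{**}$. We write $L^q(Z)$ for the Lebesgue--Bochner space $L^q(P;Z)$. Given $m\in\M_+^1$ and $u\in L^\infty(Z)$, define $\int_\Omega u\,dm\in Z^{**}$ by
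\[
\Big\langle\int_\Omega u\,dm,z^*\Big\rangle:=\int_\Omega\langle u,z^*\rangle\,dm\quad\forall z^*\in Z^*.
\]
When $m$ is not countably additive, the integral may lie outside $Z$.

Fix a free ultrafilter $\mathfrak u$ on the positive integers. For $t\in[0,1]$, let $I_t^\nu:=\{\omega\in\Omega\mid|\omega-t|\le1/\nu\}$ and
\[
m_t(A):=\lim_{\nu\to\mathfrak u}\frac{P(A\cap I_t^\nu)}{P(I_t^\nu)}.
\]
Then $m_t\in\M^1_+$ and $m_t(I^\nu_t)=m_t(\Omega)=1$ for all $\nu$, so $m_t$ is purely finitely additive. Define $J_t:L^\infty(Z)\to Z^{**}$ by
\[
J_tu:=\int_\Omega u\,dm_t.
\]

\begin{lemma}\label{lem:J}
We have $\|J_t\|\le1$ for every $t$. Given $u\in L^\infty(Z)$, we have $J_tu=u(t)$ for almost every $t$. If $u$ is continuous, this holds for every $t$.
\end{lemma}

\begin{proof}
For a scalar $\eta\in L^\infty$,
\[
\int_\Omega\eta\,dm_t=\lim_{\nu\to\mathfrak u}\frac{E[\eta1_{I^\nu_t}]}{P(I_t^\nu)},
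\]
since both sides are continuous linear functionals that agree on indicators. Thus $J_tu$ is the weak$^*$ limit along $\mathfrak u$ of the averages $E[u1_{I^\nu_t}]/P(I_t^\nu)$. The averages are bounded by $\|u\|_{L^\infty}$. They converge in norm to $u(t)$ for almost every $t$, by Lebesgue's differentiation theorem for Bochner integrals \cite[Theorem~II.2.9]{du77}, and for every $t$ if $u$ is continuous.
\end{proof}

The exceptional null set in Lemma~\ref{lem:J} depends on $u$. A strongly measurable family of $u$'s, however, is determined by countably many of them. This gives the following.

\begin{lemma}\label{lem:Q}
Let $(\Xi,\mathcal A,\mu)$ be a probability space and let $\tau:\Xi\to[0,1]$ be measurable with distribution $P$. For every $f\in L^1(\mu;L^\infty(Z))$, the function $\xi\mapsto J_{\tau(\xi)}f(\xi)$ belongs to $L^1(\mu;Z)$, and
\[
Qf:=\int_\Xi J_{\tau(\xi)}f(\xi)\,d\mu(\xi)
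\]
defines an operator $Q:L^1(\mu;L^\infty(Z))\to Z$ with $\|Q\|\le1$.
\end{lemma}

\begin{proof}
Let $f=\sum_i1_{C_i}u_i$ be simple. Since $\tau$ has distribution $P$, Lemma~\ref{lem:J} gives
\[
J_{\tau(\xi)}f(\xi)=\sum_i1_{C_i}(\xi)u_i(\tau(\xi))\quad\mu\text{-a.e.},
\]
and the right side is a strongly measurable $Z$-valued function. A general $f$ is an almost everywhere limit of simple $f^\nu$. Since $\|J_t\|\le1$, we have $J_{\tau(\xi)}f^\nu(\xi)\to J_{\tau(\xi)}f(\xi)$ in the norm of $Z^{**}$ almost everywhere. As $Z$ is closed in $Z^{**}$, the limit is almost everywhere in $Z$ and strongly measurable. Its norm is at most $\|f(\xi)\|_{L^\infty}$, which gives the remaining claims.
\end{proof}

\section{Spaces of random variables with property (V)}\label{sec:space}

This section defines the space $\U$ and shows that weak compactness of an operator on $\U$ can be tested on certain subspaces of $L^\infty$-type. Let
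\[
\{0\}=Z_0\subset Z_1\subset Z_2\subset\cdots
\]
be subspaces of $Z$. We assume throughout that
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
\item\label{a1} each $Z_n$ has finite dimension $k_n$, and $\bigcup_nZ_n$ is dense in $Z$.
\end{enumerate}
Some of the results require one of the following, where $\lambda$ is a constant independent of $n$:
\begin{enumerate}[resume,label=(A\arabic*),ref=(A\arabic*)]
\item\label{a2} there are projections $\pi_n$ of $Z$ onto $Z_n$ with $\|\pi_n\|\le\lambda$,
\item\label{a3} there are isomorphisms $S_n:Z_n\to\ell^\infty_{k_n}$ with $\|S_n\|\le1$ and $\|S_n^{-1}\|\le\lambda$.
\end{enumerate}
Condition \ref{a3} implies \ref{a2}: extend $S_n$ to $Z$ coordinatewise by Hahn--Banach and compose with $S_n^{-1}$. The spaces that admit a sequence satisfying \ref{a1} and \ref{a3} are known as separable \emph{$\mathcal L_\infty$-spaces}.

Let $d_n(z)$ be the distance of $z\in Z$ from $Z_n$. The $d_n$ form a nonincreasing sequence of seminorms with $d_0=|\cdot|$. Define
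\[
p(u):=\Big(\sum_{n=0}^\infty E[d_n(u)^2]\Big)^{1/2}
\]
and
\[
\U:=\{u\in L^\infty(Z)\mid p(u)<\infty\},\qquad\|u\|:=\max\{\|u\|_{L^\infty},p(u)\}.
\]
By Fatou's lemma, $p$ is lower semicontinuous under almost sure convergence. It follows that $\U$ is a Banach space and that its closed unit ball $\ball$ is closed in $L^2(Z)$. By dominated convergence,
\begin{equation}\label{eq:oc}
p(u1_{A^\nu})\to0\quad\text{whenever }u\in\U\text{ and }P(A^\nu)\to0.
\end{equation}
This is the order continuity property that removes the singular components in \cite{pp20}.

Let $\N$ be the set of integrable random variables with values in $\{0,1,2,\dots\}$. For $N\in\N$, define
\[
L^\infty(Z_N):=\{v\in L^\infty(Z)\mid v(\omega)\in Z_{N(\omega)}\text{ almost surely}\}.
\]
If $v\in L^\infty(Z_N)$, then $d_n(v)\le|v|1_{\{n<N\}}$, so
\begin{equation}\label{eq:equiv}
p(v)\le(EN)^{1/2}\|v\|_{L^\infty}.
\end{equation}
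Thus $L^\infty(Z_N)$ is a closed subspace of $\U$ on which $\|\cdot\|$ is equivalent to $\|\cdot\|_{L^\infty}$.

\begin{lemma}\label{lem:approx}
Given $u\in\U$ and $\delta>0$, there exist $N\in\N$ and $v\in L^\infty(Z_N)$ such that
\[
EN\le p(u)^2/\delta^2\quad\text{and}\quad\|u-v\|\le\max\{\delta,p(u)\}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of indices $n\ge0$ with $d_n(u)\ge\delta$. Then $\delta^2N\le\sum_nd_n(u)^2$, which gives the first inequality. By monotonicity, $d_n(u)\ge\delta$ for $n<N$, while $d_N(u)<\delta$. Fix a dense sequence in each $Z_n$. On $\{N=n\}$, let $v(\omega)$ be the first term of the $n$th sequence with $|u(\omega)-v(\omega)|<\delta$. Then $v\in L^\infty(Z_N)$ and $\|u-v\|_{L^\infty}\le\delta$. For $n<N$, we have $d_n(u-v)<\delta\le d_n(u)$. For $n\ge N$, we have $v\in Z_n$, so $d_n(u-v)=d_n(u)$. Thus $p(u-v)\le p(u)$.
\end{proof}

\begin{lemma}\label{lem:ball}
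The ball $\ball$ is weakly compact in $L^2(Z)$. If $(u^\nu)\subset\ball$ converges to $u$ in the norm of $L^2(Z)$, then it has forward convex combinations with $p(\bar u^\nu-u)\to0$.
\end{lemma}

\begin{proof}
Let $u\in\ball$ and $n\ge1$. By monotonicity, $nE[d_n(u)^2]\le p(u)^2\le1$. As in the previous proof, there is a measurable $Z_n$-valued $v$ with $|u-v|<d_n(u)+n^{-1/2}$. Then $\|u-v\|_{L^2}\le2n^{-1/2}$ and $\|v\|_{L^2}\le3$. Since $L^2(Z_n)$ is reflexive, $\ball$ lies within distance $2n^{-1/2}$ of a weakly compact set. A set with this property for every $n$ is relatively weakly compact, by Grothendieck's lemma \cite[Chapter~XIII, Lemma~2]{die84}. The ball is also closed and convex, so it is weakly compact.

For the second claim, let $D^\nu:=(d_n(u^\nu-u))_{n=0}^\infty$. This sequence is bounded in the Hilbert space $\ell^2(L^2)$, and each of its coordinates tends to zero in $L^2$. It is therefore weakly null. By Mazur's theorem, some forward convex combinations $\bar D^\nu$ tend to zero in norm. Let $\bar u^\nu$ be the combinations of $(u^\nu)$ with the same weights. Convexity of the $d_n$ gives $p(\bar u^\nu-u)\le\|\bar D^\nu\|_{\ell^2(L^2)}\to0$.
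\end{proof}

Let $\Y$ be the space of those $y\in\U^*$ whose restriction to $\ball$ is continuous in the norm of $L^2(Z)$. It plays the role of the K\"othe dual. Let $\M^s$ be the linear space of those $y^s\in\U^*$ that are \emph{singular} in the sense that, for some decreasing $(A^\nu)_{\nu=1}^\infty\subset\F$ with $P(A^\nu)\searrow0$,
\[
\langle u,y^s\rangle=\langle u1_{A^\nu},y^s\rangle\quad\forall u\in\U,\ \nu=1,2,\dots.
\]

\begin{theorem}\label{thm:dual}
We have
\[
\U^*=\Y\oplus\M^s,
\]
and $\|y+y^s\|=\|y\|+\|y^s\|$ for all $y\in\Y$ and $y^s\in\M^s$. Moreover, $\Y$ is a separable Banach space and $\U$ is isometric to $\Y^*$.
\end{theorem}

\begin{proof}
Let $u^*\in\U^*$. Applying Hahn--Banach on the diagonal of $L^\infty(Z)\times(\U,p)$, we can write $u^*=a+b$ on $\U$, where $a\in L^\infty(Z)^*$ and $b$ is $p$-continuous. If $u^\nu\to u$ in $L^2(Z)$ with $u^\nu\in\ball$, then Lemma~\ref{lem:ball}, applied to subsequences, shows that $\langle u,b\rangle$ is the only cluster point of the bounded sequence $\langle u^\nu,b\rangle$. Thus $b\in\Y$.

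The set function
\[
m(A):=\sup\{\langle u1_A,a\rangle\mid u\in L^\infty(Z),\ \|u\|_{L^\infty}\le1\}
\]
belongs to $\M^1_+$. Partitioning $\Omega$ into finitely many sets on which $|u|$ is nearly constant gives $|\langle u,a\rangle|\le\int_\Omega|u|\,dm$. Let $\eta$ and $(A^\nu)$ be as in Theorem~\ref{thm:yh}. Then $|\langle u,a\rangle|\le E[\eta|u|]$ whenever $u$ vanishes on some $A^\nu$. It follows that the limit
\[
\langle u,a^r\rangle:=\lim_\nu\langle u1_{\Omega\setminus A^\nu},a\rangle
\]
exists and satisfies $|\langle u,a^r\rangle|\le E[\eta|u|]$. By dominated convergence, $a^r$ restricts to an element of $\Y$. Since $\langle u,a-a^r\rangle=\lim_\nu\langle u1_{A^\nu},a\rangle$, the restriction of $a-a^r$ is singular. Thus $\U^*=\Y+\M^s$.

Let $y\in\Y$, let $y^s\in\M^s$ with associated sets $A^\nu$, and let $u,v\in\ball$. By \eqref{eq:oc}, the functions $w^\nu:=u1_{\Omega\setminus A^\nu}+v1_{A^\nu}$ satisfy $\limsup\|w^\nu\|\le1$, while
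\[
\langle w^\nu,y+y^s\rangle\to\langle u,y\rangle+\langle v,y^s\rangle.
\]
This proves the norm identity, which in turn implies that the sum is direct.

Closed convex sets are weakly closed, so $\Y$ consists of exactly those linear functionals that are continuous on $\ball$ in the weak topology of $L^2(Z)$. By Lemma~\ref{lem:ball}, $\ball$ is compact in that topology. The Dixmier--Ng theorem~\cite{ng71} says that a normed space whose unit ball is compact in a Hausdorff locally convex topology is isometric to the dual of the space of linear functionals that are continuous on the ball in that topology. Thus $\U=\Y^*$. Since $L^2(Z)$ is separable, $\ball$ is weakly metrizable, so the closed subspace $\Y$ of $C(\ball)$ is separable.
\end{proof}

The next lemma is the counterpart of Theorem~\ref{thm:dual} for sequences. Up to convex combinations, a bounded sequence is the sum of a convergent sequence and one that is carried by small events. The important point is that the latter stays in a single space $L^\infty(Z_N)$.

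\begin{lemma}\label{lem:split}
Every sequence in $\ball$ has forward convex combinations of the form
\[
\bar u^\nu=w^\nu+v^\nu,
\]
where $(w^\nu)$ converges in $\U$, $(v^\nu)$ is a bounded sequence in $L^\infty(Z_N)$ for some $N\in\N$, and $P(v^\nu\ne0)\to0$.
\end{lemma}

\begin{proof}
By the first part of Lemma~\ref{lem:ball} and the theorems of Eberlein--\v Smulian and Mazur, the sequence has forward convex combinations that converge in $L^2(Z)$ to some $u\in\ball$. By the second part, it has forward convex combinations with
\[
p(\bar u^\nu-u)\le4^{-\nu}.
\]
Applying Lemma~\ref{lem:approx} to $\bar u^\nu-u$ with $\delta=2^{-\nu}$, we get $N^\nu\in\N$ and $v^\nu\in L^\infty(Z_{N^\nu})$ such that
\[
EN^\nu\le4^{-\nu}\quad\text{and}\quad\|\bar u^\nu-u-v^\nu\|\le2^{-\nu}.
\]
Thus $w^\nu:=\bar u^\nu-v^\nu$ converges to $u$ in $\U$, and $\|v^\nu\|\le3$. The sum $N:=\sum_\nu N^\nu$ is integrable, and $v^\nu\in L^\infty(Z_N)$ for every $\nu$. Since $Z_0=\{0\}$, we have $P(v^\nu\ne0)\le P(N^\nu\ge1)\le4^{-\nu}$.
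\end{proof}

\begin{theorem}\label{thm:V}
An operator on $\U$ is weakly compact if and only if its restriction to $L^\infty(Z_N)$ is weakly compact for every $N\in\N$. Under \ref{a3}, every operator on $\U$ that is not weakly compact is an isomorphism on a copy of $\ell^\infty$. In particular, $\U$ is then a Grothendieck space with property (V).
\end{theorem}

\begin{proof}
Necessity is clear. Assume that all the restrictions of an operator $T$ are weakly compact. Let $(u^\nu)\subset\ball$ and let $\bar u^\nu=w^\nu+v^\nu$ be as in Lemma~\ref{lem:split}. The sequence $(Tw^\nu)$ converges in norm, and $(Tv^\nu)$ has a weakly convergent subsequence. Thus $(Tu^\nu)$ has weakly convergent forward convex combinations. By Lemma~\ref{lem:wc}, $T(\ball)$ is relatively weakly compact.

Assume now \ref{a3}. Given $N\in\N$, endow
\[
\Omega_N:=\{(\omega,j)\mid\omega\in\Omega,\ j=1,\dots,k_{N(\omega)}\}
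\]
with the product of $P$ and the counting measure. By \ref{a3} and \eqref{eq:equiv}, the operator that maps $v$ to the function
\[
(\omega,j)\mapsto\big(S_{N(\omega)}v(\omega)\big)_j
\]
is an isomorphism of $L^\infty(Z_N)$ onto $L^\infty(\Omega_N)$. The remaining claims thus follow from the first one and Theorem~\ref{thm:ros}.
\end{proof}

\section{Counterexamples}\label{sec:ex}

By Lemma~\ref{lem:ball}, the expectation is weakly compact on $\U$, so the constants do not give a copy of a nonreflexive $Z$ in $\U$. One can, however, embed $Z$ near any given point $t$, by using the space $Z_n$ only within distance $2^{-n}$ of $t$. These embeddings depend continuously on $t$.

\begin{lemma}\label{lem:R}
Under \ref{a2}, there is an operator $R:Z\to C([0,1];\U)$ with $\|R\|\le\lambda$ such that $R_tz:=(Rz)(t)$ satisfies
\[
J_tR_tz=z\quad\forall z\in Z,\ t\in[0,1].
\]
\end{lemma}

\begin{proof}
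Let $\theta_n(s):=\max\{0,1-2^n|s|\}$, so that $1\ge\theta_1\ge\theta_2\ge\cdots\ge0$ and $\theta_n(0)=1$. For $z\in\bigcup_nZ_n$, define
\[
(R_tz)(\omega):=\sum_{n=1}^\infty\theta_n(\omega-t)(\pi_nz-\pi_{n-1}z).
\]
This is linear in $z$. If $z\in Z_k$ with $k\ge1$, then $\pi_nz=z$ for $n\ge k$, so the terms with $n>k$ vanish. Since $\pi_0=0$, summation by parts gives
\[
(R_tz)(\omega)=\sum_{n=1}^{k-1}(\theta_n-\theta_{n+1})(\omega-t)\,\pi_nz+\theta_k(\omega-t)\,\pi_kz.
\]
The coefficients are nonnegative and, for $n<k$, those of $\pi_{n+1}z,\dots,\pi_kz$ add up to $\theta_{n+1}(\omega-t)$. The other terms belong to $Z_n$, so
\[
d_n\big((R_tz)(\omega)\big)\le\lambda|z|\,\theta_{n+1}(\omega-t).
\]
This holds also for $n\ge k$, where the left side is zero. The case $n=0$ gives $\|R_tz\|_{L^\infty}\le\lambda|z|$. Since $\int_{\mathbb R}\theta_{n+1}^2\,ds=2^{-n}/3$,
\[
p(R_tz)^2\le\lambda^2|z|^2\sum_{n=0}^\infty\frac{2^{-n}}3\le\lambda^2|z|^2.
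\]
Thus $\|R_tz\|\le\lambda|z|$.

The $\theta_n$ are Lipschitz, so $t\mapsto R_tz$ is continuous into $L^\infty(Z_k)$ and hence, by \eqref{eq:equiv}, into $\U$. For fixed $t$, the function $\omega\mapsto(R_tz)(\omega)$ is continuous and equals $z$ at $\omega=t$. Lemma~\ref{lem:J} then gives $J_tR_tz=z$. By \ref{a1}, the operator $R$ and this identity extend by continuity to all of $Z$.
\end{proof}

\begin{theorem}\label{thm:comp}
Assume \ref{a2} and let $(\Xi,\mathcal A,\mu)$ and $\tau$ be as in Lemma~\ref{lem:Q}. Let $\X$ be a Banach space with operators
\[
C([0,1];\U)\xrightarrow{\ G\ }\X\xrightarrow{\ H\ }L^1(\mu;\U)
\]
such that $HGf=f\circ\tau$ for all $f$. Then $Z$ is isomorphic to a complemented subspace of $\X$.
\end{theorem}

\begin{proof}
Since $\U$ embeds continuously in $L^\infty(Z)$, Lemma~\ref{lem:Q} gives an operator $Q:L^1(\mu;\U)\to Z$. By Lemma~\ref{lem:R},
\[
QHGRz=\int_\Xi J_{\tau(\xi)}R_{\tau(\xi)}z\,d\mu(\xi)=z\quad\forall z\in Z.
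\]
Thus $GR$ is an isomorphic embedding and $GRQH$ is a projection onto its range.
\end{proof}

Recall that a compact Hausdorff space is \emph{scattered} if each of its nonempty subsets has a relatively isolated point.

\begin{example}[Continuous functions]\label{ex:CK}
Assume \ref{a2}. If $K$ is a compact Hausdorff space that is not scattered, then $Z$ is isomorphic to a complemented subspace of $C(K;\U)$.
\end{example}

\begin{proof}
By \cite{ps59}, there is a continuous surjection $\tau:K\to[0,1]$. The functional $g\circ\tau\mapsto Eg$, $g\in C([0,1])$, has norm one and takes the value one at the constant function $1$. By the Hahn--Banach and Riesz theorems, it is given by a Radon probability $\mu$ on $K$, under which $\tau$ has distribution $P$. Elements of $C(K;\U)$ have compact range, so they are Bochner integrable. We can thus apply Theorem~\ref{thm:comp} with $Gf=f\circ\tau$ and $Hf=f$.
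\end{proof}

\begin{example}[K\"othe--Bochner spaces]\label{ex:Lq}
Assume \ref{a2}. Let $\mathcal E$ be a Banach function space on an atomless probability space $(\Xi,\mathcal A,\mu)$ with continuous inclusions $L^\infty(\mu)\subset\mathcal E\subset L^1(\mu)$. Let $\mathcal E(\U)$ be the space of strongly measurable $f:\Xi\to\U$ with $\|f(\cdot)\|\in\mathcal E$, normed by the $\mathcal E$-norm of $\|f(\cdot)\|$. Then $Z$ is isomorphic to a complemented subspace of $\mathcal E(\U)$. The same holds for $L^q(\mu;\U)$ whenever $1\le q\le\infty$ and $\mu$ is a finite measure that is not purely atomic.
\end{example}

\begin{proof}
An atomless probability space carries a uniformly distributed $\tau$, so Theorem~\ref{thm:comp} applies with $Gf=f\circ\tau$ and $Hf=f$. For the last claim, restrict $\mu$ to an atomless set of positive measure and normalize. The functions vanishing outside that set form a complemented subspace of $L^q(\mu;\U)$.
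\end{proof}

Bourgain and Delbaen~\cite{bd80} constructed an infinite-dimensional separable $\mathcal L_\infty$-space with the Schur property. Taking it as $Z$ gives our main result.

\begin{theorem}\label{thm:main}
There is a Banach space $\U$ such that
\begin{enumerate}
\item $\U$ has property (V), is a Grothendieck space and is the dual of a separable space,
\item $C(K;\U)$ has a complemented infinite-dimensional Schur subspace for every compact Hausdorff $K$ that is not scattered,
\item $L^q(\mu;\U)$ has such a subspace for every $1\le q\le\infty$ and every finite $\mu$ that is not purely atomic.
\end{enumerate}
In particular, $\U$ has property (V), the Dieudonn\'e property and the reciprocal Dunford--Pettis property, while $C([0,1];\U)$ and $L^2([0,1];\U)$ have none of them.
\end{theorem}

\begin{proof}
The Bourgain--Delbaen space satisfies \ref{a1} and \ref{a3}, and thus \ref{a2}. Part 1 follows from Theorems~\ref{thm:dual} and \ref{thm:V}, and parts 2 and 3 from Examples~\ref{ex:CK} and \ref{ex:Lq}. Remark~\ref{rem:three} gives the last claim.
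\end{proof}

\section{On sharpness of the assumptions}\label{sec:nec}

Theorem~\ref{thm:main} determines the compact spaces and the measures for which the three properties are preserved.

\begin{corollary}
Fix one of the three properties in Remark~\ref{rem:three}. Let $K$ be a compact Hausdorff space, $\mu$ a finite measure and $1<q<\infty$.
\begin{enumerate}
\item The property passes from $X$ to $C(K;X)$ for every Banach space $X$ if and only if $K$ is scattered.
\item It passes from $X$ to $L^q(\mu;X)$ for every Banach space $X$ if and only if $\mu$ is purely atomic.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the necessity in both cases. The sufficiency in 1 is the theorem of Cembranos~\cite{cem83}. If $\mu$ is purely atomic, $L^q(\mu;X)$ is isometric to a finite or countable $\ell^q$-sum of copies of $X$. Let $T:L^q(\mu;X)\to W$ be an operator of the class that defines the property. Its restriction to each summand is in the same class and is thus weakly compact. Hence $T^{**}$ maps each summand of the bidual into $W$. The bidual is the $\ell^q$-sum of these copies of $X^{**}$, so $T^{**}$ takes all its values in $W$. This means that $T$ is weakly compact.
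\end{proof}

By \cite{ran96}, $C(K;X)$ has property (V) whenever $X$ is separable and has property (V). Weak compactness can be tested on sequences, and a sequence in $C(K;X)$ takes its values in a separable subspace of $X$. Any counterexample must therefore have a separable subspace that is not contained in any separable subspace with property (V). In $\U$, such a subspace can be written down.

\begin{theorem}\label{thm:sep}
Assume \ref{a2} and let $\U_0$ be the closed linear span of $\{R_tz\mid t\in[0,1],\ z\in Z\}$. Then $\U_0$ is separable, and every closed separable subspace $X$ with $\U_0\subset X\subset\U$ contains a complemented copy of $Z$. In the setting of Theorem~\ref{thm:main}, no such $X$ has the reciprocal Dunford--Pettis property.
\end{theorem}

\begin{proof}
The mapping $(t,z)\mapsto R_tz$ is continuous, so $\U_0$ is separable. Let $(u^\nu)$ be dense in $X$. By Lemma~\ref{lem:J}, there is a $t$ such that $J_tu^\nu\in Z$ for every $\nu$. Then $J_t$ maps $X$ into $Z$. By Lemma~\ref{lem:R}, $R_tJ_t$ is a projection of $X$ onto a copy of $Z$. The last claim follows from Remark~\ref{rem:three}.
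\end{proof}

Finally, some restriction on $Z$ such as \ref{a3} is needed. By Saab and Saab~\cite{ss82}, $C(K;X)$ contains a complemented copy of $\ell^1$ only if $X$ does, so the Schur space in part 2 of Theorem~\ref{thm:main} cannot be $\ell^1$. For our construction, the exact condition is the following.

\begin{theorem}
Under \ref{a2}, $\U$ has property (V) if and only if the $\ell^\infty$-sum $\mathcal W$ of the spaces $L^\infty(Z_n)$, $n\ge1$, has property (V).
\end{theorem}

\begin{proof}
Property (V) passes to complemented subspaces. By \eqref{eq:equiv}, each $L^\infty(Z_N)$ is isomorphic to the $\ell^\infty$-sum of the spaces $L^\infty(\{N=n\};Z_n)$, which is complemented in $\mathcal W$. Sufficiency thus follows from the first claim of Theorem~\ref{thm:V}.

For the converse, let $N:=n$ on $(2^{-n},2^{1-n}]$, $n\ge1$. Then $N\in\N$, and rescaling the intervals shows that $L^\infty(Z_N)$ is isomorphic to $\mathcal W$. By \ref{a2} and \eqref{eq:equiv}, the operator that maps $u$ to $\omega\mapsto\pi_{N(\omega)}u(\omega)$ is a bounded projection of $\U$ onto $L^\infty(Z_N)$. Thus $\mathcal W$ has property (V) if $\U$ does.
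\end{proof}

\end{document}
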